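\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Slice}{\mathsf{Slice}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{Computational Hardness of Certifying the\\ Entanglement of Formation of Random States}
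\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a random density matrix of rank $s$ on $\CC^d\otimes\CC^d$, we ask how large a lower bound on its entanglement of formation can be certified in time polynomial in $d$. Hayden, Leung and Winter showed that the true value is $\log d-O(1)$ whenever $s\le d^2/\log^3 d$. For all $d\le s\le d^2$ we show that, conditional on the hardness of one planted problem, the best certifiable bound is $\log(d^2/s)+o(\log d)$. The same threshold holds for the entanglement cost, and a corresponding one holds for the classical capacity of random channels. In particular, a uniformly random density matrix has entanglement of formation $\Omega(\log d)$, of which no constant fraction can be certified.

The planted problem is to detect a single noisy low-rank matrix in a random space of matrices. We prove that low-degree polynomials fail at this task beyond the threshold of a spectral algorithm. We then give a reduction that passes from hiding one such matrix to hiding almost an entire basis of them. It produces states that no efficient test can tell from random ones, even given all their entries, but that are far less entangled.
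\end{abstract}

\section{Introduction}

Concentration of measure often shows that almost every object has some property without giving any way to check that a particular object has it. When no efficient check exists, the problem has a \emph{statistical-to-computational gap} for certification. There is evidence of such gaps for the ground state energy of spin glasses \cite{BKW} and for cuts and colorings of random graphs \cite{BBKMW,KVWX}. Quantum information theory relies heavily on the same kind of argument. A central example is the discovery by Hayden, Leung and Winter \cite{HLW} that random mixed states can be almost maximally entangled while their two halves are barely correlated.

In this paper we determine, to leading order, how much of this entanglement an efficient algorithm can certify. Under a hardness assumption that we support with a low-degree lower bound, the answer is the mutual information of the state. Thus the excess of entanglement over correlation found in \cite{HLW} cannot be efficiently verified.

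\paragraph{Random quantum states.}
Logarithms are in base two. We identify $\CC^d\otimes\CC^d$ with the $d\times d$ matrices. The entanglement $H(\psi)$ of a unit vector $\psi$ is the Shannon entropy of its squared singular values, so $0\le H(\psi)\le\log d$. A \emph{state} $\rho$ is a positive semidefinite operator of trace one on $\CC^d\otimes\CC^d$. Its \emph{entanglement of formation} \cite{BDSW} and \emph{entanglement cost} are
\begin{equation}\label{eq:EF}
E_F(\rho)=\min\Big\{\sum_i p_iH(\psi_i):\ \rho=\sum_ip_i\psi_i\psi_i^*\Big\},\qquad
E_C(\rho)=\lim_{k\to\infty}\frac1kE_F(\rho^{\otimes k})\le E_F(\rho),
\end{equation}
where the $p_i$ are probabilities and the $\psi_i$ are unit vectors. The second quantity is the number of Bell pairs per copy needed to prepare many copies of $\rho$ \cite{HHT}.

A \emph{random state of rank $s$} is $\rho=\Psi\Psi^*/\|\Psi\|_F^2$, where $\Psi$ is a $d^2\times s$ complex Gaussian matrix. For $s=d^2$ this is the uniform distribution on the convex body of states \cite{ZS}. For $s\le d^2/\log^3d$, with high probability $E_F(\rho)=\log d-O(1)$, although the mutual information between the two factors is only $\log(d^2/s)+O(1)$ \cite{HLW}.

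\paragraph{Computational tasks: decomposition vs.\ certification.}
Any one decomposition in \eqref{eq:EF} proves an upper bound on $E_F$. A lower bound must rule out all decompositions. A \emph{certification algorithm} reads the entries of $\rho$ and returns a number that is at most $E_F(\rho)$ for every state $\rho$. We judge it by how large this number is when $\rho$ is random.

\begin{example}\label{ex:spectral}
Let $\Pi$ be the projection onto the range of $\rho$. Let $F$ act on two copies of $\CC^d\otimes\CC^d$ by swapping their first factors, and put
\begin{equation}\label{eq:nu}
\nu(\rho)=\|(\Pi\otimes\Pi)F(\Pi\otimes\Pi)\|.
\end{equation}
The sum of the fourth powers of the singular values of $\psi$ is $\la\psi\otimes\psi,F(\psi\otimes\psi)\ra$. Shannon entropy is at least collision entropy, so every unit vector in the range of $\rho$ has $H(\psi)\ge-\log\nu(\rho)$. Since $\nu(\rho^{\otimes k})=\nu(\rho)^k$, we obtain the \emph{spectral certificate}
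\[
E_F(\rho)\ge E_C(\rho)\ge-\log\nu(\rho).
\]
For a random state of rank $s\ge d$ it certifies about $\log(d^2/s)$. At $s=d^{1.99}$ this is one percent of the true value of $E_F$.
\end{example}

\paragraph{Our contributions.}
Our main result is that this certificate is optimal at every rank between $d$ and $d^2$. The formal statements are Corollary~\ref{cor:hard} and Theorem~\ref{thm:spectral}.

\begin{theorem}[Informal]\label{thm:informal}
Let $\rho$ be a random state of rank $s$, where $d\le s\le d^2$.
\begin{enumerate}
\item Conditional on Conjecture~\ref{conj}, for every $\varepsilon>0$, no polynomial-time algorithm certifies that $E_F(\rho)$ or $E_C(\rho)$ is at least $\log(d^2/s)+\varepsilon\log d$.
\item Unconditionally, a polynomial-time algorithm certifies that both are at least $\log(d^2/s)-O(\log\log d)$.
\end{enumerate}
\end{theorem}

Part~1 places no restriction on the form of the algorithm. It therefore limits every efficiently computable lower bound on the entanglement cost. It also bears on the dichotomy of \cite{HLW}: random states of nearly full rank either have $E_C$ close to $\log d$, and are almost maximally irreversible, or they strongly violate additivity of $E_F$. Under our assumption, no efficiently computable bound can establish the first alternative. We also obtain the certification threshold for the classical capacity of random channels (Corollary~\ref{cor:channel}).

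\paragraph{Related work.}
The hardness results that we know of for these quantities, with the input written out in full, concern the worst case. Computing $E_F$ or $E_C$ to inverse polynomial accuracy is NP-hard \cite{Huang}, as is computing the Holevo information of a channel \cite{BS}; see also \cite{HM} for minimum output entropy. These results do not address random inputs. Pseudoentanglement \cite{ABF,BFG} hides entanglement from an observer whose running time is polynomial in the number of qubits. Our observer has the whole density matrix and time polynomial in its dimension.

On the algorithmic side, computable lower bounds on $E_C$ have been developed in \cite{WD,LR,FFF}, among others. Bounding $E_C$ through the swap operator, as in Example~\ref{ex:spectral}, is a known method (see \cite{CSW}); our part is only to evaluate \eqref{eq:nu} on random states. Algebraic algorithms can certify that a generic subspace of proportional dimension has no nonzero matrix of bounded rank, and can find planted ones \cite{JLV1,JLV2,DWW}. Our assumption concerns polynomially large rank, where these algorithms do not run in polynomial time.

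\paragraph{Overview of techniques.}
We construct a \emph{quiet planting}: a distribution on weakly entangled states that efficient tests cannot distinguish from random states. The deduction of certification hardness from a quiet planting, with a structured vector hidden in a random subspace as the hard problem, follows \cite{BKW}. Our structured vector is a noisy matrix of rank $r$, which low-degree polynomials cannot detect when $\kappa=d^2/(rs)$ is polynomially small.

One hidden vector is enough to change an optimum over a subspace. It is not enough here, because \eqref{eq:EF} is an average: almost all $s$ columns of $\Psi$ must be close to rank $r$. Planting them independently fails. Each one shifts a statistic of degree four by about $\kappa$ standard deviations, and the shifts add up to $s\kappa=d^2/r\gg1$.

We instead insert the columns one at a time and repair the distribution after each insertion. There are two steps. First, we show that efficient tests see the result of one insertion as if its density were a polynomial of constant degree, up to any desired inverse polynomial error. This adapts the argument of Nagda and Raghavendra \cite{NR} for planted clique, which builds on \cite{HS}. Second, we transport this polynomial density back to the Gaussian by a random walk that moves every point only slightly. The walk is a discrete version of Moser's flow \cite{Moser}. In \cite{NR} the low-degree statistics are removed by reweighting the planted distribution. Moving the sample has the advantage that it can be repeated $s$ times, with errors and running times that only add. A hybrid argument then completes the proof.

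\section{Background}

\subsection{Probability Theory}\label{sec:prob}

Asymptotics are as $d\to\infty$, and \emph{with high probability} means with probability $1-o(1)$. A \emph{Gaussian matrix} has independent standard complex Gaussian entries, of variance one. After scaling by $\sqrt2$, we identify it with a standard real Gaussian vector, and degrees of polynomials refer to these real coordinates. We use the following standard facts (see \cite{AS} for the first, \cite{Janson} for the next two, and \cite{CW} for the last).

\begin{proposition}\label{prop:sv}
Fix $a>0$. If $p\ge q$, then all singular values of a $p\times q$ Gaussian matrix are within $\sqrt q+a\sqrt p$ of $\sqrt p$, except with probability $e^{-\Omega(p)}$.
\end{proposition}

For a square-integrable function $\phi$ of a standard Gaussian vector, $\phi_k$ denotes its Hermite component of degree $k$, and $\phi^{\le D}=\sum_{k\le D}\phi_k$.

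\begin{proposition}\label{prop:mehler}
Let $y,y'$ be jointly Gaussian standard vectors whose cross-covariance matrix has operator norm at most $\mu\le1$. If $\phi^{\le D}=0$, then $|\EE\,\phi(y)\phi(y')|\le\mu^{D+1}\|\phi\|_2^2$. If the cross-covariance is $\theta I$, then $\EE[\phi_k(y')\mid y]=\theta^k\phi_k(y)$ for every $\phi$ and $k$.
\end{proposition}

\begin{proposition}[Hypercontractivity]\label{prop:hyper}
A polynomial $p$ of degree at most $D$ in a standard Gaussian vector satisfies $\|p\|_q\le(q-1)^{D/2}\|p\|_2$ for all $q\ge2$.
\end{proposition}

\begin{proposition}[Carbery--Wright]\label{prop:cw}
If moreover $p$ is real and nonzero, then $\Pr\{|p|\le a\|p\|_2\}=O(Da^{1/D})$ for all $a>0$, with a universal constant.
\end{proposition}

\subsection{Certifying Entanglement}

Let $\QQ_s$ be the law of a $d^2\times s$ Gaussian matrix. We view its columns as $d\times d$ matrices. For $\Psi\ne0$ write $\rho(\Psi)=\Psi\Psi^*/\|\Psi\|_F^2$, and note that $\rho(\Psi U)=\rho(\Psi)$ for unitary $U$.

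\begin{proposition}\label{prop:truth}
Let $\Psi\sim\QQ_s$. If $s\le d^2/\log^3d$, then with high probability every unit vector $\psi$ in the range of $\Psi$ has $H(\psi)\ge\log d-3$, and so $E_F(\rho(\Psi))\ge\log d-3$. If $s=d^2$, then $E_F(\rho(\Psi))=\Omega(\log d)$ with high probability.
\end{proposition}

The first claim follows from \cite[Theorem IV.1]{HLW}. We prove the second in Appendix~\ref{app:uniform}.

\begin{definition}
An \emph{efficient algorithm} is a family of circuits of size $d^{O(1)}$ over the reals. The circuits may use arithmetic operations, square roots, comparisons, real constants, and independent Gaussian and uniform random inputs. A \emph{test} is an algorithm with output in $\{0,1\}$.
\end{definition}

This model includes randomized polynomial-time algorithms that read polynomially many bits of each input. In it, Haar random unitaries and isometries can be sampled exactly by the Gram--Schmidt process. Both our assumption and our conclusions refer to this nonuniform model with exact arithmetic.

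\begin{definition}\label{def:cert}
An algorithm $\sA$ \emph{certifies} the bound $b=b(d)$ on $E_F$ at rank $s=s(d)$ if
\begin{enumerate}
\item for every state $\rho$, almost surely $\sA(\rho)\le E_F(\rho)$, and
\item for $\Psi\sim\QQ_s$, with high probability $\sA(\rho(\Psi))\ge b$.
\end{enumerate}
Certification of other quantities, and of upper bounds, is defined in the same way.
\end{definition}

\subsection{Planted Slice Models}

\begin{definition}[Planted slice model]\label{def:slice}
Let $r\le d$ and $s\le d^2$ be positive integers, let $\sigma\in(0,1)$, and put $\tau=\sqrt{1-\sigma^2}$. A \emph{noisy rank-$r$ matrix} is
\begin{equation}\label{eq:X}
X=\frac{\tau}{\sqrt r}AB^*+\sigma G,
\end{equation}
where $A,B\in\CC^{d\times r}$ and $G\in\CC^{d\times d}$ are independent Gaussian matrices. The model $\Slice(d,s,r,\sigma)$ consists of two distributions on $\CC^{d^2\times s}$.
\begin{enumerate}
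\item The \emph{null} distribution is $\QQ_s$.
\item The \emph{planted} distribution $\PP_s$ is the law of $[G_1,\dots,G_{s-1},X]\,U$. Here the columns $G_i$ are Gaussian, $X$ is as in \eqref{eq:X}, $U$ is a Haar random $s\times s$ unitary, and all are independent.
\end{enumerate}
A test achieves \emph{strong detection} if it outputs $1$ with high probability under $\PP_s$ and $0$ with high probability under $\QQ_s$.
\end{definition}

In other words, we observe a $d\times d\times s$ tensor and ask whether its slice in some unknown direction is close to rank $r$. This is the planted vector model of \cite{MW} with a low-rank vector, and it is a noisy complex analogue of the MinRank problem.

\subsection{The Low-Degree Likelihood Ratio}

The \emph{low-degree likelihood ratio} $L_s^{\le D}$ is the unique real polynomial of degree at most $D$ such that
\begin{equation}\label{eq:L}
\EE_{\PP_s}p=\EE_{\QQ_s}[L_s^{\le D}p]\qquad\text{for all polynomials $p$ of degree at most $D$.}
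\end{equation}
By Cauchy--Schwarz, $\|L_s^{\le D}-1\|_{L^2(\QQ_s)}$ is the largest shift in mean that such a polynomial can show, measured in null standard deviations. The low-degree method \cite{Hopkins,KWB} predicts that detection is hard when this norm stays bounded for some $D$ well above $\log d$. In this paper $L_s^{\le D}$ has two roles. It supplies the evidence for our assumption, and it is an ingredient of our reduction.

\section{Main Results}

\subsection{Planted Slice Models}

Our only assumption is the following.

\begin{conjecture}\label{conj}
Fix $\alpha>0$ and $\sigma\in(0,1)$. No efficient test achieves strong detection in $\Slice(d,s,r,\sigma)$ along any sequence of parameters with $d\to\infty$ and $rs\ge d^{2+\alpha}$.
\end{conjecture}

We prove the corresponding statement for polynomials of degree up to $d^{\alpha/3}$.

\begin{theorem}\label{thm:lowdeg}
Let $\kappa=d^2/(rs)$. If $D\le\kappa^{-1/3}$, then $\|L_s^{\le D}-1\|_{L^2(\QQ_s)}^2\le10\kappa^2$.
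\end{theorem}

The proof is in Section~\ref{sec:lowdeg}.

\begin{remark}
The exponent in Conjecture~\ref{conj} cannot be lowered. Under $\PP_s$, the range of $\Psi$ contains $X$, and with high probability the top $r$ singular values of $X$ carry at least a $\tau^2-o(1)$ fraction of $\|X\|_F^2$. Hence $\nu(\rho(\Psi))=\Omega(1/r)$. By Theorem~\ref{thm:spectral} below, thresholding $\nu$ achieves strong detection when $s\ge d$ and $rs\le d^{2-\alpha}$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:lowdeg} is evidence for Conjecture~\ref{conj}, not a proof of it. General forms of the low-degree conjecture have counterexamples \cite{BHJK,JV,Mao}. We assume hardness only for this one model, which is invariant under unitaries in all three modes and has Gaussian noise of constant strength. We also assume only that both error probabilities cannot tend to zero.
\end{remark}

\subsection{Random States and Channels}

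Our main theorem turns the hardness of detecting one slice into a quiet planting of a whole state.

\begin{theorem}\label{thm:planting}
Suppose Conjecture~\ref{conj} holds. Fix $\varepsilon\in(0,1)$ and let $d\le s(d)\le d^2$. There is an efficiently samplable random matrix $\Psi\in\CC^{d^2\times s}$ with the following properties.
\begin{enumerate}
\item For every efficient test, the acceptance probabilities on $\Psi$ and on $\QQ_s$ differ by $O(d^{-2})$.
\item With high probability, $E_F(\rho(\Psi))\le\log(d^2/s)+\varepsilon\log d$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:reduction}.

\begin{corollary}\label{cor:hard}
Suppose Conjecture~\ref{conj} holds. Fix $\varepsilon\in(0,1)$ and let $d\le s\le d^2$. No efficient algorithm certifies the bound $\log(d^2/s)+\varepsilon\log d$ on $E_F$ or on $E_C$ at rank $s$. In fact, an efficient algorithm satisfying the first condition of Definition~\ref{def:cert} reaches this bound with probability $o(1)$.
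\end{corollary}

\begin{proof}
Since $E_C\le E_F$, it suffices to treat $E_F$. Take $\Psi$ from Theorem~\ref{thm:planting} with $\varepsilon/2$ in place of $\varepsilon$. Consider the test that accepts when $\sA(\rho(\Psi))\ge\log(d^2/s)+\varepsilon\log d$. By Part~2 it accepts $\Psi$ with probability $o(1)$. By Part~1 the same holds under $\QQ_s$.
\end{proof}

The matching algorithm is analyzed in Appendix~\ref{app:spectral}.

\begin{theorem}\label{thm:spectral}
Let $d\le s\le d^2$ and $\Psi\sim\QQ_s$. With high probability, $\nu(\rho(\Psi))=O(sd^{-2}\log^3d)$. Consequently an efficient algorithm certifies the bound $\log(d^2/s)-3\log\log d-O(1)$ on both $E_F$ and $E_C$.
\end{theorem}

Finally, an isometry $V:\CC^s\to\CC^d\otimes\CC^d$ defines the channel $\sN_V(Y)=\Tr_2(VYV^*)$, where $\Tr_2$ is the partial trace over the second factor. With $S$ the von Neumann entropy, its \emph{Holevo information} $\chi(\sN_V)$ is the maximum of $S(\sum_ip_i\sN_V(Y_i))-\sum_ip_iS(\sN_V(Y_i))$ over ensembles of input states. Its \emph{classical capacity} is $\lim_k\chi(\sN_V^{\otimes k})/k\ge\chi(\sN_V)$. For Haar random $V$ and $s\le d^2/\log^3d$, Proposition~\ref{prop:truth} gives $\chi(\sN_V)\le3$ with high probability.

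\begin{corollary}\label{cor:channel}
Let $d\le s\le d^2$ and let $V$ be Haar random. An efficient algorithm certifies the upper bound $\log(s/d)+O(\log\log d)$ on the Holevo information and on the classical capacity of $\sN_V$. If Conjecture~\ref{conj} holds, then for every $\varepsilon\in(0,1)$, no efficient algorithm certifies the upper bound $\log(s/d)-\varepsilon\log d$ on either.
\end{corollary}

\begin{proof}
Applying Gram--Schmidt to $\Psi\sim\QQ_s$ gives a Haar random $V$ with the same range as $\rho=\rho(\Psi)$. By Example~\ref{ex:spectral} and concavity of entropy, every output of $\sN_V^{\otimes k}$ has entropy at least $-k\log\nu(\rho)$. So the capacity is at most $\log d+\log\nu(\rho)$, which depends only on $V$. Theorem~\ref{thm:spectral} gives the first claim.

For the second, an optimal decomposition of $\rho$ pulls back to an input ensemble, so $\chi(\sN_V)\ge S(\Tr_2\rho)-E_F(\rho)$, as observed in \cite{MSW}. Under $\QQ_s$, with high probability $\Psi$ has full column rank and $\Tr[(\Tr_2\rho)^2]\le2/d$; the latter is Proposition~\ref{prop:sv} for a $ds\times d$ matrix. Both conditions can be tested efficiently. They therefore hold with high probability for the matrix of Theorem~\ref{thm:planting}, taken with $\varepsilon/2$. For that matrix $S(\Tr_2\rho)\ge\log d-1$, and so $\chi(\sN_V)\ge\log(s/d)-\frac\varepsilon2\log d-1$. We conclude as in Corollary~\ref{cor:hard}.
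\end{proof}

\section{Proof of Reduction from Planted Slice to Entanglement Certification}\label{sec:reduction}

\subsection{Efficient Tests See a Polynomial Density}

We first show that, under the conjecture, \eqref{eq:L} extends approximately from polynomials to all efficient tests. It is essential that the degree $D$ does not depend on the size of the test.

\begin{lemma}\label{lem:density}
Suppose Conjecture~\ref{conj} holds, and fix $\alpha,\sigma\in(0,1)$ and $C>0$. There is a constant $D=D(\alpha,C)$ with the following property. Consider $\Slice(d,t,r,\sigma)$ along any sequence with $rt\ge d^{2+\alpha}$, and let $f(\Psi)$ be the acceptance probability of an efficient test on input $\Psi$. Then, for all large $d$,
\[
\big|\EE_{\PP_t}f-\EE_{\QQ_t}[L_t^{\le D}f]\big|\le d^{-C}.
\]
\end{lemma}

\begin{proof}
As in \cite{NR}, we remove the low-degree part of $f$ and average the rest over a self-reduction. Put $m=\lceil d^{\alpha/8}\rceil$ and $d'=md$. For large $d$ we have $rt\ge(d')^{2+\alpha/4}$, so the conjecture applies to $\Slice(d',t,r,\sigma)$.

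\emph{Step 1: random restriction.}
Let $V,W\in\CC^{d'\times d}$ be independent Haar isometries. Let $Z=(G_1,\dots,G_t,A,B)$ consist of independent Gaussian matrices, with $G_i\in\CC^{d'\times d'}$ and $A,B\in\CC^{d'\times r}$. Define the linear map
\[
RZ=(V^*G_1W,\dots,V^*G_tW,\ V^*A,\ W^*B).
\]
Since $RR^*=I$, the list $RZ$ is standard Gaussian for each fixed $V,W$. For a function $\phi$ of this smaller list, put $(T\phi)(Z)=\EE_{V,W}\,\phi(RZ)$. The operator $T$ preserves means and does not increase degrees of polynomials.

Let $\widetilde R$ be built from independent copies $\widetilde V,\widetilde W$. Given the four isometries, the cross-covariance of $RZ$ and $\widetilde RZ$ is $R\widetilde R^*$. Its norm is at most $\mu=\max\{\|V^*\widetilde V\|,\|W^*\widetilde W\|\}\le1$. Write $\widetilde V=\Gamma(\Gamma^*\Gamma)^{-1/2}$ with $\Gamma$ a $d'\times d$ Gaussian matrix. By Proposition~\ref{prop:sv}, except with probability $e^{-\Omega(d)}$, we have $\|V^*\Gamma\|\le3\sqrt d$ and the least singular value of $\Gamma$ is at least $\sqrt{d'}/2$. The same applies to $W$, so $\mu\le6/\sqrt m$ outside an event of probability $e^{-\Omega(d)}$. Now $\|T\phi\|_2^2=\EE\,\phi(RZ)\phi(\widetilde RZ)$, and Proposition~\ref{prop:mehler} gives
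\begin{equation}\label{eq:contract}
\|T\phi\|_2^2\le\Big((6d^{-\alpha/16})^{k+1}+e^{-\Omega(d)}\Big)\|\phi\|_2^2\qquad\text{whenever }\phi^{\le k}=0.
\end{equation}
Choose $D=D(\alpha,C)$ so that, with $k=D$, the factor in \eqref{eq:contract} is at most $d^{-2C-6}$ for large $d$.

\emph{Step 2: the statistic.}
Let $g=f-f^{\le D}$, with the projection taken in $L^2(\QQ_t)$. By \eqref{eq:L},
\[
\EE_{\PP_t}g=\EE_{\PP_t}f-\EE_{\QQ_t}[L_t^{\le D}f^{\le D}]=\EE_{\PP_t}f-\EE_{\QQ_t}[L_t^{\le D}f].
\]
Suppose that $|\EE_{\PP_t}g|>d^{-C}$ for infinitely many $d$, and restrict to these $d$. We have $\|g\|_{L^2(\QQ_t)}\le1$. The polynomial $f^{\le D}$ has $d^{O(D)}$ coefficients in the orthonormal Hermite basis, each of absolute value at most one, and $\EE_{\PP_t}\|\Psi\|_F^{2D}\le d^{O(D)}$. Hence $\|g\|_{L^2(\PP_t)}\le d^{O(D)}$.

For an instance $\Psi'$ of $\Slice(d',t,r,\sigma)$, let $\Psi'_{V,W}$ be obtained by replacing each column $Y$ with $V^*YW$. With $U$ a Haar random $t\times t$ unitary, define
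\[
\Sigma(\Psi')=\EE_{V,W,U}\ g(\Psi'_{V,W}U).
\]
We show that $|\Sigma|$ separates the null and planted distributions.

\emph{Step 3: the null case.}
Here $\Psi'=[G_1,\dots,G_t]$ and $\Sigma=T\phi$, where $\phi=\EE_U\,g([G_1,\dots,G_t]U)$ is a function of the smaller list. Multiplication by $U$ preserves both the Gaussian measure and degrees, so $\phi^{\le D}=0$ and $\|\phi\|_2\le1$. Thus $\EE\Sigma^2\le d^{-2C-6}$, and $|\Sigma|\le d^{-C-2}$ with high probability.

\emph{Step 4: the planted case.}
Restriction respects the form \eqref{eq:X}, because $V^*AB^*W=(V^*A)(W^*B)^*$. The hidden unitary is absorbed by the average over $U$. So again $\Sigma=(T\phi)(Z)$, now with
\[
\phi(G_1,\dots,G_t,A,B)=\EE_U\ g\Big(\Big[G_1,\dots,G_{t-1},\tfrac{\tau}{\sqrt r}AB^*+\sigma G_t\Big]U\Big).
\]
This function has $|\EE\phi|>d^{-C}$ and $\|\phi\|_2\le d^{O(D)}$. By \eqref{eq:contract}, there is a constant $D'$ such that the polynomial $p=T(\phi^{\le D'})$ satisfies $\|\Sigma-p\|_2^2\le d^{-2C-6}$. So $|\Sigma-p|\le d^{-C-2}$ with high probability. The degree of $p$ is at most $D'$, and $\|p\|_2\ge|\EE p|=|\EE\phi|>d^{-C}$. Proposition~\ref{prop:cw} with $a=1/d$ gives $|p|\ge d^{-C-1}$ with high probability. Hence $|\Sigma|\ge d^{-C-1}-d^{-C-2}$ with high probability.

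\emph{Step 5: computing the statistic.}
Store the coefficients of $f^{\le D}$ as constants of the circuit. To get an unbiased estimate of $\Sigma(\Psi')$, sample $V,W,U$, run the test on $\Psi'_{V,W}U$, and subtract $f^{\le D}(\Psi'_{V,W}U)$. The matrix $\Psi'_{V,W}U$ has law $\QQ_t$ or $\PP_t$, so the estimate has second moment $d^{O(D)}$ under either hypothesis. An average $\widehat\Sigma$ of polynomially many such estimates, independent given $\Psi'$, therefore has $\EE(\widehat\Sigma-\Sigma)^2\le d^{-2C-6}$. Accepting when $|\widehat\Sigma|\ge\frac12d^{-C-1}$ achieves strong detection in $\Slice(d',t,r,\sigma)$. This contradicts Conjecture~\ref{conj}.
\end{proof}

\subsection{Transporting a Polynomial Density to the Gaussian}

The next lemma is unconditional. The function $1+h$ in it may take negative values.

\begin{lemma}\label{lem:transport}
Fix $D$ and $c>0$, put $\delta=d^{-c}$, and let $d\le n\le2d^4$. Let $\gamma$ be the standard Gaussian measure on $\RR^n$. Let $h$ be a real polynomial of degree at most $D$ with $\EE_\gamma h=0$ and $\|h\|_2\le\delta^2$. For large $d$ there is an efficient randomized map $\Phi:\RR^n\to\RR^n$ such that:
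\begin{enumerate}
\item for every measurable $f:\RR^n\to[0,1]$, we have $\big|\EE_{y\sim\gamma}[(1+h(y))f(\Phi(y))]-\EE_\gamma f\big|\le d^{-\omega(1)}$;
\item for every $y\in\RR^n$, we have $\EE\|\Phi(y)-y\|\le6\delta$.
\end{enumerate}
The bounds on the error and on the size of the circuit depend only on $d$, $D$ and $c$.
\end{lemma}

\begin{proof}
Put $\ell=\lceil n/\delta^2\rceil$, $\eta=1/\ell$ and $\theta=\sqrt{1-\eta^2}$, so that $\eta^2/2\le1-\theta\le\eta^2$. From a point $y$ we propose the move $y'=\theta y+\eta z$, with $z\sim\gamma$. If $y\sim\gamma$, then the pair $(y,y')$ is exchangeable. Define
\[
\varphi=\sum_{k=1}^D\frac{h_k}{1-\theta^k},\qquad w(y,y')=\eta\big(\varphi(y)-\varphi(y')\big).
\]
The function $w$ is antisymmetric. By Proposition~\ref{prop:mehler}, for $y\sim\gamma$,
\begin{equation}\label{eq:w}
\EE[w\mid y]=\eta h(y),\qquad
\EE w^2=2\eta^2\sum_{k=1}^D\frac{\|h_k\|_2^2}{1-\theta^k}\le4\delta^4.
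\end{equation}
Let $\sG$ be the symmetric set of pairs $(y,y')$ with
\[
|h(y)|,|h(y')|\le\tfrac12,\qquad\|y\|,\|y'\|\le2\sqrt n,\qquad|w(y,y')|\le\delta.
\]
The norm conditions fail with probability $e^{-\Omega(n)}$. Both $h$ and $w$ are polynomials of degree at most $D$ in $(y,z)$. By Proposition~\ref{prop:hyper} and Markov's inequality, the other conditions fail with probability $O(\delta^q)$ for every fixed $q$. Thus $\Pr(\sG^c)=d^{-\omega(1)}$.

Let $u_j=1+(1-j\eta)h$, so that $u_0=1+h$ and $u_\ell=1$. The map $\Phi$ performs steps $j=0,\dots,\ell-1$. In step $j$ it draws a fresh proposal $y'$ from the current point $y$. If $(y,y')\in\sG$, it moves to $y'$ with probability
\[
a_j(y,y')=\frac{w(y,y')_+}{u_j(y)}\in[0,2\delta],
\]
where $w_+=\max\{w,0\}$. Otherwise it stays at $y$, and we set $a_j=0$ outside $\sG$. This map is efficient.

\emph{Part 1.} Let $y\sim\gamma$, and let $y^+$ be the result of applying step $j$ to $y$. For $f$ with values in $[0,1]$,
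\begin{align*}
\EE[u_j(y)f(y^+)]
&=\EE[u_j(y)f(y)]+\EE\big[\One_{\sG}\,w_+\,(f(y')-f(y))\big]\\
&=\EE[u_j(y)f(y)]-\EE[\One_{\sG}\,w\,f(y)]\\
&=\EE[u_{j+1}(y)f(y)]+\EE[\One_{\sG^c}\,w\,f(y)].
\end{align*}
The second line exchanges $y$ and $y'$ in the term containing $f(y')$ and uses $w_+-(-w)_+=w$. The third line uses \eqref{eq:w}. The last term is at most $\|w\|_2\Pr(\sG^c)^{1/2}=d^{-\omega(1)}$ in absolute value. Apply this identity at each step $j$, with $f$ replaced by its expectation after the remaining steps. Summing the $\ell=d^{O(1)}$ errors proves Part~1.

\emph{Part 2.} Condition on the current point $y$. If $\|y\|>2\sqrt n$, there is no move. Otherwise the mean increment is $(\theta-1)y\,\EE a_j+\eta\,\EE[za_j]$. For every unit vector $v$ we have $|\EE[\la v,z\ra a_j]|\le2\delta$, so this mean has norm at most $2\eta^2\sqrt n+2\eta\delta$. The expected squared norm of the increment is at most $(1-\theta)^2\|y\|^2+\eta^2n\le5\eta^2n$. Split the total displacement into the sum of the conditional means and a martingale. Since $\ell\eta=1$ and $\eta n\le\delta^2$,
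\[
\EE\|\Phi(y)-y\|\le2\eta\sqrt n+2\delta+\sqrt{5\eta n}\le2\delta^2+2\delta+\sqrt5\,\delta\le6\delta.\qedhere
\]
\end{proof}

\subsection{Planting a Full Decomposition}

The following bound shows that small displacements create little entanglement.

\begin{lemma}\label{lem:entropy}
Let $\Psi,Y\in\CC^{d^2\times s}$ with $\Psi\ne0$. If every column of $Y$ has rank at most $r$, then
\[
E_F(\rho(\Psi))\le\log r+1+\frac{\|\Psi-Y\|_F^2}{\|\Psi\|_F^2}\log d.
\]
\end{lemma}

\begin{proof}
The nonzero columns $\Psi_i$ give a decomposition of $\rho(\Psi)$ with $p_i=\|\Psi_i\|_F^2/\|\Psi\|_F^2$ and $\psi_i=\Psi_i/\|\Psi_i\|_F$. Let $b_i$ be the sum of the squared singular values of $\psi_i$ after the first $r$. By the Eckart--Young theorem, $b_i\le\|\Psi_i-Y_i\|_F^2/\|\Psi_i\|_F^2$. Splitting the singular values into these two groups gives $H(\psi_i)\le1+\log r+b_i\log d$. Average with the weights $p_i$.
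\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planting}]
If $s<d^{1+\varepsilon}$, the required bound exceeds $\log d$ and we take $\Psi\sim\QQ_s$. Otherwise set
\[
r=\lceil d^{2+\varepsilon/2}/s\rceil\le d,\qquad s_0=\lceil s/\log d\rceil,\qquad\sigma^2=\varepsilon/12,\qquad\alpha=\varepsilon/3.
\]
For large $d$ and all $s_0<t\le s$ we have $rt\ge d^{2+\alpha}$. Let $D$ be given by Lemma~\ref{lem:density} with $C=4$, and put $\delta=d^{-\alpha/4}$. The polynomial $h=L_t^{\le D}-1$ has mean zero, and Theorem~\ref{thm:lowdeg} gives $\|h\|_2\le4d^{-\alpha}\le\delta^2$. Let $\Phi_t$ be the corresponding map of Lemma~\ref{lem:transport}, acting on $\CC^{d^2\times t}\cong\RR^{2d^2t}$.

Draw $\Psi^{(s_0)}\sim\QQ_{s_0}$. For $t=s_0+1,\dots,s$, draw a fresh noisy rank-$r$ matrix $X_t$ and a fresh Haar unitary $U_t$, and set
\begin{equation}\label{eq:step}
\Psi^{(t)}=\Phi_t\big([\Psi^{(t-1)},X_t]\,U_t\big).
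\end{equation}
The output is $\Psi=\Psi^{(s)}$. This sampler is efficient.

\emph{Part 1.} Fix an efficient test. For $s_0\le t\le s$, let $f_t$ be its acceptance probability when we start from a given $d^2\times t$ matrix, perform \eqref{eq:step} for $t+1,\dots,s$, and then run the test. Write $f_t\circ\Phi_t$ for the acceptance probability when $\Phi_t$ is applied first. These tests have circuits whose sizes are bounded by a single polynomial in $d$.

If the input to step $t$ has law $\QQ_{t-1}$, then the argument of $\Phi_t$ in \eqref{eq:step} has law exactly $\PP_t$. Lemmas~\ref{lem:density} and~\ref{lem:transport} give, in turn,
\[
\EE_{\QQ_{t-1}}f_{t-1}=\EE_{\PP_t}[f_t\circ\Phi_t]
=\EE_{\QQ_t}\big[L_t^{\le D}\,(f_t\circ\Phi_t)\big]+O(d^{-4})
=\EE_{\QQ_t}f_t+O(d^{-4}).
\]
The error is uniform in $t$, because Lemma~\ref{lem:density} may be applied to the worst $t=t(d)$. There are at most $d^2$ steps, so $|\EE_{\QQ_{s_0}}f_{s_0}-\EE_{\QQ_s}f_s|=O(d^{-2})$. These two expectations are the acceptance probabilities on $\Psi$ and on $\QQ_s$.

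\emph{Part 2.} By induction on $t$,
\[
\Psi^{(t)}=\big([\Psi^{(s_0)},X_{s_0+1},\dots,X_t]+\Delta_t\big)\,U'_t,
\]
where $U'_{s_0}=I$, $U'_t=(U'_{t-1}\oplus1)U_t$, and $\|\Delta_t\|_F$ is at most the sum of the displacements made by $\Phi_{s_0+1},\dots,\Phi_t$. Part~2 of Lemma~\ref{lem:transport} holds for every input, so $\EE\|\Delta_s\|_F\le6\delta s\le6\delta\,d\sqrt s$. Hence $\|\Delta_s\|_F=o(d\sqrt s)$ with high probability.

Let $Y$ have $s_0$ zero columns, followed by the rank-$r$ parts of $X_{s_0+1},\dots,X_s$. Then $\Psi(U'_s)^*-Y-\Delta_s$ consists of $s_0=o(s)$ Gaussian columns and $s-s_0$ Gaussian columns scaled by $\sigma$. So with high probability
\[
\|\Psi(U'_s)^*-Y\|_F^2\le(\sigma^2+o(1))\,d^2s.
\]
Also $\|\Psi\|_F^2\ge d^2s/2$ with high probability, by Part~1, since this event can be tested efficiently and is likely under $\QQ_s$. Lemma~\ref{lem:entropy}, applied to $\Psi(U'_s)^*$, now gives
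\[
E_F(\rho(\Psi))\le\log r+1+3\sigma^2\log d\le\log(d^2/s)+\tfrac34\varepsilon\log d+2.
\]
For large $d$ this is the required bound.
\end{proof}

\section{Proofs for Planted Slice Models}\label{sec:lowdeg}

\subsection{Preliminaries}

The complex Hermite polynomials $\mathrm{He}_{a,b}$, indexed by pairs of multi-indices, are defined by
\[
\exp\big(2\re\la J,\Psi\ra-\|J\|_F^2\big)=\sum_{a,b}\mathrm{He}_{a,b}(\Psi)\frac{J^a\bar J^b}{a!\,b!}.
\]
The polynomial $\mathrm{He}_{a,b}$ has degree $|a|+|b|$, and the $\mathrm{He}_{a,b}/\sqrt{a!\,b!}$ form an orthonormal basis of $L^2(\QQ_s)$. Let $\Lambda(J)=\sum_{a,b}c_{a,b}J^a\bar J^b$ be the expectation of the left side under $\PP_s$, which is finite for small $J$. By \eqref{eq:L},
\begin{equation}\label{eq:parseval}
\|L_s^{\le D}-1\|_{L^2(\QQ_s)}^2=\sum_{1\le|a|+|b|\le D}a!\,b!\,|c_{a,b}|^2.
\end{equation}
Suppose that the part of $\Lambda$ with $|a|=|b|=j$ is the contraction of a tensor $\mathcal T_j$ with $J^{\otimes j}\otimes\bar J^{\otimes j}$. Let $\mathcal T_j^{\mathrm{sym}}$ be its symmetrization within each of the two groups of $j$ factors. Each coefficient $c_{a,b}$ is the sum of $(j!)^2/(a!\,b!)$ equal entries of $\mathcal T_j^{\mathrm{sym}}$. Therefore
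\begin{equation}\label{eq:tensor}
\sum_{|a|=|b|=j}a!\,b!\,|c_{a,b}|^2=(j!)^2\|\mathcal T_j^{\mathrm{sym}}\|_F^2\le(j!)^2\|\mathcal T_j\|_F^2.
\end{equation}

\subsection{Norm of the Low-Degree Likelihood Ratio}

\begin{proof}[Proof of Theorem~\ref{thm:lowdeg}]
Condition on $U$ in Definition~\ref{def:slice} and integrate out $G_1,\dots,G_{s-1}$. This gives $\Lambda(J)=\EE_u\lambda(Ju)$, where $u$ is a uniform unit vector in $\CC^s$ and
\[
\lambda(K)=\EE\exp\big(2\re\la K,X\ra-\|K\|_F^2\big),\qquad K\in\CC^{d\times d}.
\]
For independent Gaussian vectors $x,y\in\CC^d$ and small $K$,
\[
\EE\exp(2\re\la K,xy^*\ra)=\EE\exp(\|Ky\|^2)=\det(I-K^*K)^{-1}.
\]
The matrix $AB^*$ is a sum of $r$ independent copies of $xy^*$. Hence
\[
\lambda(K)=e^{-\tau^2\|K\|_F^2}\det\Big(I-\frac{\tau^2}{r}K^*K\Big)^{-r}
=\exp\Big(\sum_{q\ge2}\frac{\tau^{2q}r^{1-q}}{q}\Tr[(K^*K)^q]\Big).
\]
By the exponential formula for cycles of permutations,
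\[
\lambda(K)=1+\sum_{j\ge2}\frac{\tau^{2j}}{j!}\sum_{\pi}r^{\mathrm{cyc}(\pi)-j}\prod_{\text{cycles }\mathfrak c\text{ of }\pi}\Tr[(K^*K)^{|\mathfrak c|}],
\]
where $\pi$ ranges over the permutations of $j$ elements without fixed points. Such a permutation has $\mathrm{cyc}(\pi)\le j/2$ cycles.

Each product of traces is a sum over $j$ row indices and $j$ column indices. It is therefore the contraction of $K^{\otimes j}\otimes\bar K^{\otimes j}$ with a $\{0,1\}$-valued tensor of Frobenius norm $d^j$. Substituting $K=Ju$ and averaging takes the tensor product of this tensor with $\EE[u^{\otimes j}\otimes\bar u^{\otimes j}]$. For an independent copy $u'$, the squared norm of the latter is
\[
\EE|\la u,u'\ra|^{2j}=\binom{s+j-1}{j}^{-1}\le\frac{j!}{s^j}.
\]
There are at most $j!$ permutations, so the triangle inequality gives $\|\mathcal T_j\|_F^2\le r^{-j}d^{2j}\,j!/s^j=j!\,\kappa^j$. The only nonconstant terms of $\Lambda$ have $|a|=|b|\ge2$. By \eqref{eq:parseval} and \eqref{eq:tensor},
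\[
\|L_s^{\le D}-1\|_{L^2(\QQ_s)}^2\le\sum_{2\le j\le D/2}(j!)^3\kappa^j.
\]
The first term is $8\kappa^2$, and the ratio of consecutive terms is at most $(D/2)^3\kappa\le1/8$. The sum is at most $10\kappa^2$.
\end{proof}

\appendix

\section{Proofs for the Spectral Certificate}\label{app:spectral}

We use the iterated noncommutative Khintchine inequality.

\begin{proposition}[{\cite[Theorem 2.4]{BLNvH}}]\label{prop:nck}
Let $g^{(1)},\dots,g^{(4)}$ be independent standard Gaussian vectors in $\RR^n$, and let $A_{i_1i_2i_3i_4}$ be real matrices with at most $n$ rows and columns. A \emph{flattening} is a matrix formed from their entries by joining each of $i_1,\dots,i_4$ to either the row index or the column index. If every flattening has operator norm at most $b$, then
\[
\EE\Big\|\sum g^{(1)}_{i_1}g^{(2)}_{i_2}g^{(3)}_{i_3}g^{(4)}_{i_4}A_{i_1i_2i_3i_4}\Big\|=O(b\log^2n).
\]
\end{proposition}

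Splitting into real and imaginary parts gives the same bound for complex Gaussian vectors, some of which may be conjugated.

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Since $\nu\le1$, we may assume $s\le d^2/4$. By Proposition~\ref{prop:sv}, with high probability the singular values of $\Psi$ lie in $[d/4,2d]$. The matrix $\Psi(\Psi^*\Psi)^{-1/2}$ is an isometry onto the range of $\Psi$, so
\[
\nu(\rho(\Psi))\le(4/d)^4\|M\|,\qquad M=(\Psi\otimes\Psi)^*F(\Psi\otimes\Psi).
\]
If $G_1,\dots,G_s$ are the columns of $\Psi$, then $M_{(j,l),(i,k)}=\Tr(G_iG_j^*G_kG_l^*)$. Split the entries into Hermite components, $M=M_0+M_2+M_4$.

We have $\EE G_iG_j^*=\EE G_j^*G_i=d\,\One_{i=j}I$, and only cyclically adjacent factors have a nonzero Wick contraction. Hence $M_0$ is $d^3$ times a sum of two permutation matrices. Likewise $M_2$ is a sum of four matrices, each equal to $d\,I\otimes(\Psi^*\Psi-d^2I)$ up to permutations of rows and columns. So $\|M_0\|+\|M_2\|=O(d^3)$ with high probability.

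For $M_4$, write $\Psi=\frac12(\Psi^1+\dots+\Psi^4)$ with independent Gaussian matrices $\Psi^a$. Define $M'$ like $M$, but take the $a$th factor of the trace from $\Psi^a$. The conditional expectation of a Wick product is the Wick product of the conditional expectations, so $\EE[M'\mid\Psi]=M_4/16$. By Jensen's inequality, $\EE\|M_4\|\le16\,\EE\|M'\|$.

The coefficient tensor of $M'$ is a product of eight Kronecker deltas. Four, of dimension $d$, join cyclically adjacent factors. The other four, of dimension $s$, join each factor to its label $i$, $j$, $k$ or $l$. A flattening places each factor on the row side or the column side. A delta contributes to the norm the square root of its dimension if its two ends are on the same side, and one otherwise. The squared norm of a flattening is thus $d^{\,p}s^{\,q}$, where $p$ counts adjacent pairs of factors on the same side and $q$ counts factors on the same side as their labels.

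Around the trace, the labels alternate between the two sides. So each pair counted by $p$ contains a factor not counted by $q$, which gives $p\le\min\{4,2(4-q)\}$. The squared norm is therefore at most $\max\{s^4,d^2s^3,d^4s^2\}=d^4s^2$. Proposition~\ref{prop:nck} gives $\EE\|M_4\|=O(d^2s\log^2d)$. By Markov's inequality and $s\ge d$, with high probability $\|M\|\le d^2s\log^3d$. This proves the bound on $\nu$.

For the algorithm, compute $\Pi$ by Gram--Schmidt and let $Q$ be the Hermitian matrix in \eqref{eq:nu}. If $k$ is the least power of two with $k\ge4\log d$, then $\nu\le(\Tr Q^k)^{1/k}\le2\nu$. Output the integer part of $-\frac1k\log\Tr Q^k$, which can be found by comparisons. By Example~\ref{ex:spectral}, this is a lower bound on $E_C$ and $E_F$ for every state.
\end{proof}

\section{Entanglement of a Uniformly Random State}\label{app:uniform}

\begin{proof}[Proof of Proposition~\ref{prop:truth} for $s=d^2$]
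Let $P$ project onto the eigenvectors of the $\lfloor d^2/2\rfloor$ smallest eigenvalues of $\rho=\rho(\Psi)$. The eigenvalues of $d^2\rho$ converge in distribution to the Marchenko--Pastur law, which has mean one and is not a point mass. So there is a constant $c_0>0$ such that $\Tr(\rho P)\le\frac12-c_0$ with high probability.

Let $k=\lceil\sqrt d\rceil$ and $a=1/\log d$. The range of $P$ is uniformly distributed. So a fixed unit vector $y$ has $\la y,Py\ra\ge\frac12-a$ except with probability $e^{-\Omega(a^2d^2)}$ \cite[Lemma III.5]{HLW}. The unit vectors of rank at most $k$ have an $a$-net of size $(10/a)^{4kd}$ \cite[Lemma III.7]{HLW}. By a union bound, with high probability all of them satisfy $\la y,Py\ra\ge\frac12-o(1)$.

For a unit vector $\psi$, let $b(\psi)$ be the sum of its squared singular values after the first $k$. Each of these is at most $1/k$, so $H(\psi)\ge b(\psi)\log k$. The normalized rank-$k$ truncation of $\psi$ defines a state at trace distance $\sqrt{b(\psi)}$ from $\psi\psi^*$. Hence $\la\psi,P\psi\ra\ge\frac12-o(1)-\sqrt{b(\psi)}$. Averaging over any decomposition of $\rho$ gives $\sum_ip_i\sqrt{b(\psi_i)}\ge c_0-o(1)$. By Jensen's inequality, $E_F(\rho)\ge(c_0^2/2-o(1))\log d$.
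\end{proof}

\end{document}
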